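# Adapted polarizations by pullback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Lempert and Szőke that the adapted polarizations of a manifold of geodesics exist, are unique, and form a fibration over $\mathbb C$ carrying a solution of the Monge–Ampère equation.

## 1. Introduction

Near its zero section, the tangent bundle of a closed analytic Riemannian manifold has a distinguished Kähler structure, the adapted complex structure of [GS, LSz1]. In [LSz2] Lempert and Szőke placed it in a family of polarizations $P(s)$, $s\in\mathbb C$, of the manifold of geodesics. Their main result has two halves: the existence and uniqueness of $P(s)$ (Theorem 2 there), and the fibration that the $P(s)$ form (Theorem 6 there). Both are proved in full below, as Theorems 4 and 5. Their formula for the metric of the canonical bundle is a separate matter and is not treated.

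The proof in [LSz2] rests on the older theory of the case $s=i$. It takes existence from [Sz1], and from [LSz1] it takes uniqueness, the Kähler potential, positivity, and a Monge–Ampère identity. Real $s$ then needs its own argument, and the potential of the family is obtained by expanding the top exterior power of a Levi form.

Here one operation replaces this chain. The action of affine reparametrizations, even of the constant ones, is transverse to any adapted polarization. So the polarization can be pulled back by the action, and a single Lie bracket then determines it (Lemma 3). This gives uniqueness for all $s$, and the same pullback gives the fibration, real fibers included. The potential follows because one explicit 1-form is of type $(1,0)$, and the Monge–Ampère equation comes out as a consequence. Beyond elementary facts about Jacobi fields and forms, we use only the identity theorem and the analyticity of the exponential map of an analytic metric.

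Several ingredients are borrowed. The closest work is that of Hall and Kirwin [HK]. They construct $P(i)$ on a thin tube by continuing the curve $\Lambda_x$ of Section 3, derive its potential from a form of (7) below, and check positivity on the zero section. The theorems at hand require such facts for an *arbitrary* adapted structure on an arbitrary invariant domain, and Lemma 3 supplies this. Our existence proof is the known one by the complexified exponential map [B, Sz2], carried out in charts. The idea that uniqueness comes from holomorphy along orbits is from [LSz1], where it is implemented with meromorphic matrices relating Jacobi fields. The bracket we use instead is the one in the usual proof of Frobenius' theorem.

Lempert [L] constructs adapted structures as pullbacks from complex manifolds, and proves by analytic continuation that invariant forms such as the symplectic form have type $(1,1)$ in them. After two preparatory sections he also obtains uniqueness for geodesics from a general theorem on monoid actions. We know that last part only from the account in his introduction, and claim no priority over it. The contribution of this note is the short derivation of all the statements from Lemma 3.

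## 2. Polarizations and their pullbacks

Write $\mathbb CTX=\mathbb C\otimes TX$. A smooth subbundle $P\subset\mathbb CTX$ is *involutive* if its sections are closed under bracket. It is a *polarization* if moreover its rank is $\frac12\dim X$. A complex structure is identified with the polarization $T^{1,0}X$. A map $f\colon(X',P')\to(X,P)$ is *polarized* if $f_*P'\subset P$.

Call a smooth map $f\colon X'\to X$ *transverse* to $P$ if $f_*\mathbb CT_xX'+P_{f(x)}=\mathbb CT_{f(x)}X$ for all $x$. If so, and $P$ is involutive, then
$$f^*P:=(f_*)^{-1}P$$
is an involutive subbundle of the same corank as $P$ (cf. [L, Lemma 3.1]). Indeed, locally $P$ is the common kernel of independent 1-forms $\lambda_j$, and involutivity says that the $d\lambda_j$ lie in the ideal these forms generate. The $f^*\lambda_j$ inherit this property, and transversality makes them independent.

## 3. The action on geodesics

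Let $G$ be the semigroup of maps $gt=a+bt$, with $a,b\in\mathbb R$ as coordinates. It acts on $\mathbb C$ as well as on $\mathbb R$. Put $G^\rho=\{|b|\le\rho\}$, with $G^{1/0}=G$. A polarization of $G^1$ is *left invariant* if all left translations are polarized. The differential of left translation by $g$ is multiplication by $b$, so a nonzero vector field with constant coefficients spans such a polarization. For $s\in\mathbb C$ let $Q(s)$ be the one spanned by
$$D_s=\partial_a\cdot(-\bar s)+\partial_b=\partial_b-\bar s\,\partial_a .$$
It is the preimage of $T^{1,0}\mathbb C$ under the differential of $g\mapsto gs$, as in [LSz2].

Let $M$ be a complete Riemannian manifold of dimension $m>0$, and $N\cong TM$ the manifold of its geodesics $x\colon\mathbb R\to M$. Write $v(x)=|\dot x|^2$. Elements of $\mathbb CT_xN$ are complex Jacobi fields $\xi(t)$ along $x$. We regard $y\in M$ as a constant geodesic, along which the Jacobi fields are $u+tw$ with $u,w\in\mathbb CT_yM$. For real $\tau$ put
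$$\Lambda_x(\tau)=\{\xi\in\mathbb CT_xN:\xi(\tau)=0\}.$$
This is a curve in the Grassmannian $\mathrm{Gr}_x$ of $m$-dimensional complex subspaces of $\mathbb CT_xN$.

The semigroup acts on $N$ by $xg=x\circ g$. Writing $xg=A_g(x)=\Omega_x(g)$, we have
$$A_{g*}\xi=\xi\circ g,\qquad \Omega_{x*}(\alpha\partial_a+\beta\partial_b)_g=(\alpha+\beta t)\,\dot x(gt).\tag{1}$$

Throughout, $V\subset N$ is open and $G^1$-invariant. Then so is
$$V_g:=A_g^{-1}V=VG^{1/|b|}.\tag{2}$$
To verify the equality, note that $G^{1/|b|}g\subset G^1$, which gives $\supset$. Conversely, if $xg\in V$ and $b\ne0$, write $x=(xg)g^{-1}$. If $b=0$, do the same with an invertible $g'$ so close to $g$ that $xg'\in V$. It follows from (2) that for $x\in V$ the open set $\{g:xg\in V\}$ is a strip $\{|b|<\rho\}$, with $1<\rho\le\infty$.

**Definition 1** ([LSz2]). A polarization $P$ of $V$ is *adapted* to a polarization $Q$ of $G^1$ if $\Omega_x\colon(G^1,Q)\to(V,P)$ is polarized for all $x\in V$.

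By (1), the vector field $W_s(x)=(t-\bar s)\dot x(t)$ on $N$ satisfies
$$W_s(xg)=b\,\Omega_{x*}(D_s)_g=A_{g*}W_{gs}(x).\tag{3}$$
Hence *$P$ is adapted to $Q(s)$ if and only if $W_s$ is a section of $P$.* For necessity take $g=\mathrm{id}$. Conversely, if $W_s$ is a section, then
$$\Omega_{x*}(D_s)_g\in P\qquad\text{whenever } x\in N,\ g\in G,\ xg\in V,\tag{4}$$
by (3) when $b\neq0$, and by continuity when $b=0$.

**Lemma 2.** *Let $P$ be a polarization near a constant geodesic $y$, and $(\alpha,\beta)\in\mathbb C^2\setminus\{0\}$. If $x\mapsto(\alpha+\beta t)\dot x(t)$ is a section of $P$, then $P_y=(\alpha+\beta t)\,\mathbb CT_yM$.*

*Proof.* Given $u\in T_yM$, evaluate the section at $x(t)=\exp_y(\varepsilon tu)$ and divide by $\varepsilon$. The resulting Jacobi field has initial value $\alpha u$ and initial derivative $\beta u$. Letting $\varepsilon\to0$ gives $(\alpha+\beta t)u\in P_y$. These vectors span a space of dimension $m$. ∎

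## 4. Uniqueness and existence

**Lemma 3.** *Let $P$ be a polarization of $V$ adapted to $Q(s)$, $s\in\mathbb C$.*

*(a) For every $g\in G$ the map $A_g\colon V_g\to V$ is transverse to $P$, and $A_g^*P$ is a polarization adapted to $Q(gs)$.*

*(b) $P_x=\Lambda_x(\bar s)$ for all $x\in V$. When $s\notin\mathbb R$, this means that $\Lambda_x$ extends holomorphically to a strip about $\mathbb R$ containing $\bar s$, and the extension has value $P_x$ at $\bar s$.*

*Proof.* (a) If $b\ne0$, then $A_g$ is a diffeomorphism. If $b=0$, then $xg$ is the constant geodesic $y=x(a)$, and $A_{g*}\xi$ is the constant field $\xi(a)$. All constant fields arise in this way, and by Lemma 2 they form a complement to $P_y=(t-\bar s)\mathbb CT_yM$. This proves transversality, and also
$$(A_g^*P)_x=\Lambda_x(a)\qquad\text{when }b=0.\tag{5}$$
In either case $W_{gs}$ is a section of $A_g^*P$ by (3), so $A_g^*P$ is adapted.

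(b) By (a), the map $A(g,x)=xg$, on the open subset of $G\times N$ where $xg\in V$, is transverse to $P$. Thus $A^*P$ is involutive. It contains $D_s$ by (4). Those of its vectors that are tangent to the factor $N$ form the spaces $K_{(g,x)}=(A_g^*P)_x$. By (a), $K$ is the kernel of a surjective bundle map, hence a smooth bundle of rank $m$.

Near any point, local coordinates on $N$ can be numbered so that $K$ has a frame
$$\xi_j=\partial_j+\sum_{k>m}c_{jk}(g,x)\,\partial_k,\qquad 1\le j\le m.$$
The bracket $[D_s,\xi_j]=\sum_{k>m}(D_sc_{jk})\partial_k$ lies in $A^*P$ and is tangent to $N$, so it lies in $K$. Having no components along $\partial_1,\dots,\partial_m$, it vanishes. Therefore
$$D_sc_{jk}=0.$$

Now fix $x\in V$ and consider $\kappa(g)=K_{(g,x)}\in\mathrm{Gr}_x$ on the strip $\{g:xg\in V\}$. The $c_{jk}$ are its coordinates in a standard chart of $\mathrm{Gr}_x$. Put $\tau=a+b\bar s$, so that $D_s\tau=0$. If $s$ is real, $\kappa$ is constant on the level segments of $\tau$. Otherwise $\tau$ is a complex coordinate on $G$ and $D_s=(s-\bar s)\,\partial/\partial\bar\tau$, so $\kappa$ is holomorphic in $\tau$. In both cases $\kappa$ is a function of $\tau$, equal to $\Lambda_x(\tau)$ for real $\tau$ by (5). At $g=\mathrm{id}$ we have $\tau=\bar s$ and $\kappa=P_x$. ∎

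**Theorem 4** ([LSz2, Theorem 2]). *(a) If $V\ne\emptyset$ carries a polarization $P$ adapted to a polarization $Q$ of $G^1$, then $Q$ is left invariant. For each $s\in\mathbb C$, at most one polarization of $V$ is adapted to $Q(s)$.*

*(b) Let $M$ be analytic, and either closed or compact modulo its isometry group. Then there is an open $G^1$-invariant $V\subset N$, containing the constant geodesics, such that for every $s\in\mathbb C$ the set $VG^{1/|\operatorname{Im}s|}$ carries a polarization adapted to $Q(s)$. For $s\notin\mathbb R$ this polarization is a complex structure.*

*Proof.* (a) By invariance, $V$ contains a constant geodesic $y$. Let $g\in G^1$ be invertible, and let $\alpha\partial_a+\beta\partial_b$ span $Q_g$. By (1), $x\mapsto(\alpha+\beta t)\dot x(t)$ is a section of $P$ over $Vg$, which is a neighborhood of $y$. By Lemma 2 the ratio $\alpha:\beta$ can be read off from $P_y$, so it does not depend on $g$. By continuity $Q$ has constant coefficients on all of $G^1$, and is left invariant. Uniqueness follows from Lemma 3(b) and the identity theorem.

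(b) Call an open $U\subset N$ *good* if for $x\in U$ the curve $\Lambda_x|_{(-2,2)}$ extends holomorphically to the disc $|\tau|<2$, and the spaces $\Lambda_x(-i)$ form a complex structure on $U$ having $W_i$ as a section. The extensions are unique, so unions of good sets are good. Hence there is a largest good set, and the isometries of $M$ preserve it.

We claim that it contains every $y\in M$. Take analytic coordinates centered at $y$, and describe nearby geodesics by $(q,u)=(x(0),\dot x(0))$. The analytic map
$$E(q,u)=\exp_qu=q+u+O(|u|^2)$$
extends holomorphically to a polydisc about $0\in\mathbb C^{2m}$ on which $\partial E/\partial q$ is invertible. On a small neighborhood $U\subset N$ of $y$ define
$$F_\tau(q,u)=E(q,\tau u),\qquad \tau\in\mathbb C,\ |\tau|<2.$$
The maps $dF_\tau\colon\mathbb CT_xN\to\mathbb C^m$ are onto and depend holomorphically on $\tau$. For real $\tau$ we have $F_\tau(x)=x(\tau)$, so $dF_\tau(\xi)=\xi(\tau)$. Thus $\ker dF_\tau$ is the required extension of $\Lambda_x$. Further, $dF_\tau$ kills the Jacobi field $(t-\tau)\dot x(t)$ for real $\tau$, hence for all $\tau$. In particular $W_i\in\ker dF_{-i}$. Finally, $dF_i=dq+i\,du$ at $y$, so after shrinking $U$ the map $F_i\colon U\to\mathbb C^m$ is a chart. Its bundle of $(1,0)$ vectors is $\ker d\overline{F_i}=\ker dF_{-i}$. So $U$ is good, as claimed.

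Choose a compact $C\subset M$ whose images under isometries cover $M$. For some $r>0$ the largest good set contains all $x$ with $x(0)\in C$ and $v(x)<r$. It therefore contains the $G^1$-invariant set $V=\{v<r\}$, which thus has a complex structure adapted to $Q(i)$. For any $s$, apply Lemma 3(a) and (2) to the $g$ with $gi=s$. Here $b=\operatorname{Im}s$, and $A_g$ is a diffeomorphism when $s\notin\mathbb R$. ∎

From now on $P(s)$ denotes the polarization adapted to $Q(s)$. Part (a) did not assume that $P(s)$ is complex for nonreal $s$. On large domains it need not be, see [L, Section 1].

## 5. The fibration

On $N$ let $\theta(\xi)=\langle\xi(0),\dot x(0)\rangle$, the metric being extended complex bilinearly. The canonical symplectic form is $\omega=-d\theta=\sum dq_j\wedge dp_j$. On Jacobi fields it is $\omega(\xi,\eta)=\langle\xi,\eta'\rangle-\langle\xi',\eta\rangle$, where the prime is covariant differentiation.

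Let $g_s\in G$ be defined by $g_si=s$, so that $s=a+ib$. By (2),
$$Z=\{(s,x)\in\mathbb C\times N:x\in VG^{1/|\operatorname{Im}s|}\}=\{(s,x):xg_s\in V\}$$
is open. Let $\pi\colon Z\to\mathbb C$ be the projection, and $Z_0=Z\setminus\pi^{-1}\mathbb R$. Denote the pullbacks of $\omega,\theta,v$ to $Z$ by $\tilde\omega,\theta,v$.

**Theorem 5** ([LSz2, Theorem 6]). *Suppose $V$ carries the adapted complex structure $P(i)$.*

*(a) There is exactly one polarization $P$ of $Z$ for which all the maps $s\mapsto(s,x)$ and $x\mapsto(s,x)$ are polarized, their domains being equipped with $T^{1,0}\mathbb C$ and $P(s)$ respectively. The projection $\pi\colon(Z,P)\to(\mathbb C,T^{1,0}\mathbb C)$ is polarized, and $(Z_0,P)$ is a complex manifold.*

*(b) On $Z_0$,*
$$i\tilde\omega=\bar\partial\partial(v\operatorname{Im}s).\tag{6}$$
*The function $v\operatorname{Im}s$ is plurisubharmonic where $\operatorname{Im}s>0$ and plurisuperharmonic where $\operatorname{Im}s<0$. It solves the Monge–Ampère equation $\operatorname{rk}\bar\partial\partial(v\operatorname{Im}s)=m$.*

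*(c) The map $\Phi(s,x)=(s,xg_s)$ from $Z$ to the product complex manifold $\mathbb C\times V$ is polarized, and maps $Z_0$ biholomorphically onto $(\mathbb C\setminus\mathbb R)\times V$.*

*Proof.* By Lemma 3(a), $P(s)=A_{g_s}^*P(i)$ exists on every fiber of $\pi$. Since $\pi$ is a submersion and each $A_{g_s}$ is transverse to $P(i)$, the map $\Phi$ is transverse to $T^{1,0}(\mathbb C\times V)$. So
$$P=\Phi^*T^{1,0}(\mathbb C\times V)$$
is a polarization of all of $Z$. It contains $P(s)$, and by (4) it contains $\partial/\partial s=D_i/2i$. Comparing ranks gives
$$P=\mathbb C\,\frac{\partial}{\partial s}\oplus P(s).$$
The condition in (a) says exactly that a polarization contains these two summands, so it holds for $P$ and for no other. By construction $\Phi$ is polarized, and hence so is $\pi$. Over $\mathbb C\setminus\mathbb R$ the map $\Phi$ has the smooth inverse $(s,x)\mapsto(s,xg_s^{-1})$. This proves (a) and (c).

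For (b), differentiating $v=|\dot x(t)|^2$ in the direction $\xi$ gives $dv(\xi)=2\langle\xi',\dot x\rangle=2\frac{d}{dt}\langle\xi,\dot x\rangle$. Hence $(2\theta+\tau\,dv)(\xi)=2\langle\xi(\tau),\dot x(\tau)\rangle$ for real $\tau$, and
$$2\theta+\tau\,dv=0\qquad\text{on }\Lambda_x(\tau).\tag{7}$$
By the identity theorem, (7) persists when $\Lambda_x$ is continued holomorphically. Taking $\tau=\bar s$, applying Lemma 3(b) to $P(s)$, and conjugating, we find that $2\theta+s\,dv$ kills $\overline{P(s)}$. Therefore the form
$$\gamma=2\theta+d(sv)=2\theta+s\,dv+v\,ds$$
kills both $\overline{P(s)}$ and $\partial/\partial\bar s$. That is, $\gamma$ has type $(1,0)$ on $Z_0$. As $\theta$ is real, $\gamma-\bar\gamma=2i\,d(v\operatorname{Im}s)$, and taking $(1,0)$ parts yields
$$\gamma=2i\,\partial(v\operatorname{Im}s).$$
Applying $d$ gives $-2\tilde\omega=2i\,\bar\partial\partial(v\operatorname{Im}s)$, which is (6).

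The Levi form of $v\operatorname{Im}s$ is thus $-i\tilde\omega(\xi,\bar\xi)$, $\xi\in P$, and $\partial/\partial s$ lies in its kernel. On $P(s)$ it is nondegenerate, because $\omega$ is nondegenerate and, by (6), of type $(1,1)$. So its signature on $P(s)$ is constant along the path of geodesics $t\mapsto x(\lambda t)$, $0\le\lambda\le1$, which stays in the fiber. At $\lambda=0$, Lemma 2 gives $\xi=(t-\bar s)u$, and then
$$-i\omega(\xi,\bar\xi)=-i(s-\bar s)\langle u,\bar u\rangle=2|u|^2\operatorname{Im}s.$$
Hence at every point of $Z_0$ the Levi form has one zero eigenvalue and $m$ eigenvalues with the sign of $\operatorname{Im}s$. ∎
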